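\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Corl}{Corollary}
\newtheorem{Que}{Question}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\newtheorem{Def}[Lm]{Definition}

\def\RR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\ve{\varepsilon}
\def\Diff{\operatorname{Diff}^1(M)}
\def\supp{\operatorname{supp}}
\def\inte{\operatorname{int}}

\title{A volume criterion for multiple zero Lyapunov exponents in homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a homoclinic class of a $C^1$-generic diffeomorphism is the support of an ergodic measure with exactly $t$ zero Lyapunov exponents whenever, inside one bundle of its finest dominated splitting, some saddle expands and some saddle contracts a $t$-dimensional volume. The class need not be isolated, and nothing is assumed about the indices of its saddles. This answers a question of Wang and Zhang. We deduce that, for each $t\ge 3$, a generic diffeomorphism either has an ergodic measure with $t$ zero exponents or is robustly and uniformly far from having one.
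\end{abstract}

\section{Introduction}

Uniformly hyperbolic diffeomorphisms are not dense \cite{AS}, and neither are the diffeomorphisms whose ergodic measures are all hyperbolic in the sense of Pesin theory \cite{GIKN,KN}. One would therefore like to know which features of a dynamical system force Lyapunov exponents to vanish, and how many of them vanish at the same time.

Let $M$ be a closed manifold of dimension $d\ge2$. An ergodic measure $\mu$ of $f\in\Diff$ has Lyapunov exponents $\chi_1(\mu)\le\dots\le\chi_d(\mu)$, and we call the vector $\chi(\mu)\in\RR^d$ they form its \emph{spectrum}. The measure is \emph{non-hyperbolic} when some exponent is zero. For a periodic orbit $O$ we write $\mu_O$ for its invariant probability and $\chi(O)=\chi(\mu_O)$. A \emph{saddle} is a hyperbolic periodic orbit that is neither a sink nor a source. Its \emph{index} is, in this paper, the dimension of its stable bundle, and its \emph{homoclinic class} is the closure of the transverse intersections of its invariant manifolds.

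D\'\i az and Gorodetski \cite{DG} conjectured that, open and densely, a diffeomorphism is uniformly hyperbolic or has a non-hyperbolic ergodic measure. They proved that, $C^1$-generically, every homoclinic class with saddles of different indices carries such a measure. This theorem has been sharpened several times. The measure can be chosen with support equal to the class \cite{BDG,CCGWY}. It can also be chosen with positive entropy, and then it exists robustly \cite{BBD}. Moreover, every non-hyperbolic generic homoclinic class carries a non-hyperbolic ergodic measure \cite{CCGWY}. Recently D\'\i az, Gelfert, Wang and Yang \cite{DGWY} realized, by fully supported ergodic measures, all interior points of the closure of the set of periodic spectra of a class.

Each of these results provides one zero exponent. The problem of making the multiplicity as high as possible was raised in \cite{BBD}. The best results we know are two theorems of Wang and Zhang \cite{WZ}. The first gives $t$ zero exponents if the class has saddles of indices $s$ and $s+t$ and no domination in between. The second gives zero exponents along an entire indecomposable bundle, if one saddle expands \emph{every direction} of that bundle and another contracts its volume. We show that only volumes matter.

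Recall that a homoclinic class $H$ has a unique \emph{finest dominated splitting} $T_HM=E_1\oplus\dots\oplus E_k$ \cite{BDP}. We order it from the most contracted bundle to the most expanded one, and we put $k=1$ if there is no domination.

\begin{Def}
Let $E$ be one of these bundles and $1\le t\le\dim E$. A saddle of $H$ \emph{expands a $t$-volume in $E$} if the sum of its $t$ largest exponents along $E$ is positive. It \emph{contracts a $t$-volume in $E$} if the sum of its $t$ smallest exponents along $E$ is negative.
\end{Def}

\begin{Thm}\label{t.main}
There is a residual set $\cG\subset\Diff$ with the following property. Let $H$ be a non-trivial homoclinic class of $f\in\cG$, let $E$ be a bundle of its finest dominated splitting, and let $1\le t\le\dim E$. Assume that
\begin{description}
\item[(V)] some saddle of $H$ expands a $t$-volume in $E$, and some saddle of $H$ (possibly the same) contracts a $t$-volume in $E$.
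\end{description}
Then $H$ is the support of an ergodic measure with exactly $t$ zero Lyapunov exponents, all of them along $E$. This measure and its spectrum are limits of those of saddles of $H$.

Conversely, if $\dim E\ge2$ and $t$ exponents along $E$ tend to zero along some sequence of saddles of $H$, then {\bf (V)} holds.
\end{Thm}

When the class has saddles of different indices, the positions of the zeros can be prescribed.

\medskip
\noindent{\bf Addendum.} {\it Suppose that $H$ has saddles of indices $s$ and $s+r$. Let $J\subset\{s+1,\dots,s+r\}$ be a non-empty interval of positions corresponding to a single bundle $E_l$. Then $H$ is the support of an ergodic measure whose $j$-th exponent vanishes exactly when $j\in J$.}
\medskip

The Addendum contains the theorem of \cite{DG}, which is the case $\#J=1$, and the first theorem of \cite{WZ}. The case $t=\dim E$ of Theorem~\ref{t.main} contains their second theorem and answers \cite[Question 4]{WZ}.

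\begin{Corl}\label{c.wz}
Let $H$ be as in Theorem~\ref{t.main} and $i\le j$. Suppose that one saddle of $H$ expands the volume of $E_i$ and one contracts the volume of $E_j$. Then, for each $l\in[i,j]$, the class $H$ is the support of an ergodic measure whose exponents along $E_l$ all vanish.
\end{Corl}

For instance, consider a class with no domination that has both volume expanding and volume contracting saddles, as in \cite{BD}. It is the support of an ergodic measure with \emph{all} $d$ exponents equal to zero. Since a non-trivial class contains no sinks or sources, the theorems of \cite{WZ} give at most $d-2$ zeros here.

For classes that are isolated, that is, maximal invariant in some neighborhood, the obvious obstruction to multiple zero exponents turns out to be the only one.

\begin{Corl}\label{c.isolated}
Let $H$ be an isolated non-trivial homoclinic class of $f\in\cG$ and $t\ge2$. Then $H$ carries an ergodic measure with at least $t$ zero exponents if and only if, for some $l$ with $\dim E_l\ge t$, the cocycle $\wedge^t(Df|_{E_l})$ is neither uniformly contracting nor uniformly expanding.
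\end{Corl}

Theorem~\ref{t.main} comes from a description of the periodic spectra of the class. Let $L(H)\subset\RR^d$ be the closure of the set of spectra of the saddles of $H$. The bundles $E_1,\dots,E_k$ divide $\{1,\dots,d\}$ into consecutive \emph{blocks}. Let $W$ be the group of permutations of coordinates preserving each block, and let $p$ and $q$ be the least and the greatest index of a saddle of $H$. Put
$$
\Sigma(H)=\operatorname{conv}\big(W\cdot L(H)\big),\qquad
C(H)=\{v: v_1\le\dots\le v_d,\ v_p\le0\le v_{q+1}\}.
$$

\begin{Thm}\label{t.spectrum}
Let $H$ be a non-trivial homoclinic class of $f\in\cG$. Then
$$L(H)=\Sigma(H)\cap C(H).$$
The set $X=\inte\Sigma(H)\cap C(H)$ is dense in $L(H)$, and there is a weak$^*$ continuous family $(\mu_v)_{v\in X}$ of ergodic measures with $\chi(\mu_v)=v$ and $\supp\mu_v=H$. Each pair $(\mu_v,v)$ is a limit of pairs $(\mu_O,\chi(O))$ with $O\subset H$.
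\end{Thm}

For a single $v\in\inte L(H)$ the existence of $\mu_v$ is \cite[Theorem A]{DGWY}. Such a vector has distinct coordinates, hence at most one zero. The set $X$ also includes vectors with repeated coordinates and vectors with $v_p=0$ or $v_{q+1}=0$, and these are the ones needed for Theorem~\ref{t.main}. For isolated classes, averaging of exponents inside bundles is also studied in \cite{DGWY}.

Let us explain the proof. A limit of periodic measures with small exponents need not be ergodic. Without domination it need not have small exponents either. The usual remedy is the recursive shadowing scheme of \cite{GIKN}. We use instead a Baire argument, in the tradition of \cite{Si,ABC}, on the closure of the set of pairs $(\mu_O,\chi(O))$. This closure is convex, as we show with the affine cycles of \cite{ABCDW}. It is also stable under averaging exponents inside blocks, as long as the result lies in $C(H)$. For a fixed index this follows by combining \cite{BB} with \cite{Go}, an idea used in \cite{BCDG,CCGWY,WZ}, and convexity lets us cross from one index to the next. These two properties allow us to correct a periodic spectrum in \emph{any} direction of $\Sigma(H)$, including directions in which the class has no saddles.

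\subsubsection*{Consequences and open questions.}

Let $\cH_t$ be the open set of those $f$ for which there are $\delta>0$ and a $C^1$-neighborhood $\cU$ such that no ergodic measure of any $g\in\cU$ has $t$ exponents in $(-\delta,\delta)$. By \cite{Ao,H1}, the set $\cH_1$ consists of the Axiom~A diffeomorphisms without cycles. So the generic $C^1$ form of the conjecture of D\'\i az and Gorodetski would be the case $t=1$ of the next statement.

\begin{Thm}\label{t.dichotomy}
Let $t\ge3$. A generic $f\in\Diff$ either belongs to $\cH_t$, or has a homoclinic class satisfying {\bf (V)}, which is then the support of an ergodic measure with exactly $t$ zero exponents.
\end{Thm}

Thus, for generic $f$ and $t\ge3$, an ergodic measure with $t$ zero exponents exists anywhere in $M$ if and only if some class satisfies {\bf (V)}. The proof combines Theorem~\ref{t.main} with the universality mechanism of Bonatti and D\'\i az \cite{BD}.

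We do not settle the following two problems.

\begin{Que}
Does a generic diffeomorphism outside $\cH_t$ have an ergodic measure with $t$ zero exponents when $t=1$ or $t=2$?
\end{Que}

Our argument places a heterodimensional cycle inside a neutral disk, which takes three dimensions. The remaining cases are related to the density conjectures of Smale and Palis, for which proofs have recently been announced \cite{Sh,YY}. We do not use these announcements.

\begin{Que}
Does Corollary~\ref{c.isolated} hold for non-isolated classes?
\end{Que}

Its proof shows that it would suffice to know that the spectrum of every ergodic measure on $H$ lies in $L(H)$.

\subsubsection*{Organization of the paper.}

Section~\ref{s.ergodic} gives an abstract criterion for the existence of ergodic measures with prescribed spectrum. Section~\ref{s.generic} fixes the residual set and collects the perturbation tools. In Section~\ref{s.generation} we produce the saddles that the criterion requires. The theorems are proved in Section~\ref{s.final}.

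\subsubsection*{Standing notation}
\begin{itemize}
\item Perturbations are small in the $C^1$ topology, and $O_g$ is the continuation for $g$ of a hyperbolic periodic orbit $O$.
\item The \emph{datum} of a periodic orbit is $z(O)=(\mu_O,\chi(O))$. The orbit is \emph{simple} if its $d$ exponents are distinct. Its multipliers are then real.
\item Two hyperbolic periodic orbits of $g$ are \emph{linked} if their continuations lie in one chain recurrence class for every diffeomorphism close to $g$.
\item The \emph{index} of a dominated splitting $F\oplus G$ is $\dim F$.
\end{itemize}

\section{Periodic data and ergodic measures}\label{s.ergodic}

In this section $f$ is any $C^1$ diffeomorphism, $\Lambda$ is a compact invariant set, and $\cM(\Lambda)$ is the space of invariant probabilities on $\Lambda$.

\subsection{Two semicontinuous functions}

For a non-ergodic measure, define $\chi(\mu)$ by integrating over the ergodic decomposition. Let $S_j(v)$ be the sum of the last $j$ coordinates of $v\in\RR^d$. Then
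$$
S_j(\chi(\mu))=\inf_{n\ge1}\frac1n\int\log\|\wedge^jDf^n\|\,d\mu
$$
is an affine and upper semicontinuous function of $\mu$. Hence so is the following function of the pair $(\mu,v)$:
$$
\delta(\mu,v)=\sum_{j=1}^d\big(S_j(\chi(\mu))-S_j(v)\big).
$$

Next, take a sequence $(\varphi_i)_{i\ge1}$ dense in the unit ball of $C^0(\Lambda)$, and let $\varphi_i^*$ be the limit of the Birkhoff averages of $\varphi_i$. For $\mu,\nu\in\cM(\Lambda)$ put
$$
\rho(\mu,\nu)^2=\sum_i2^{-i}\big(\mu(\varphi_i)-\nu(\varphi_i)\big)^2,\qquad
V(\mu,\nu)=\sum_i2^{-i}\int\big(\varphi_i^*-\nu(\varphi_i)\big)^2d\mu .
$$
The distance $\rho$ induces the weak$^*$ topology. The function $V$ is affine in $\mu$, is at most $4$, and satisfies
\begin{equation}\label{e.variance}
V(\mu,\nu)=V(\mu,\mu)+\rho(\mu,\nu)^2 .
\end{equation}
Moreover, $V(\mu,\mu)=0$ if and only if $\mu$ is ergodic. The $L^2$ norm of the Birkhoff limit of a function is the infimum of the $L^2$ norms of its Birkhoff averages. Therefore $\mu\mapsto V(\mu,\mu)$ is upper semicontinuous.

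\subsection{Sufficient conditions for realizing a spectrum}

\begin{Prop}\label{p.criterion}
Let $\widehat\cK\subset\cM(\Lambda)\times\RR^d$ be compact and convex, let $\Sigma$ be its projection to $\RR^d$, and let $C\subset\RR^d$ be closed. Put $\cK=\{(\mu,v)\in\widehat\cK: v\in C\}$ and $X=C\cap\inte\Sigma$. Assume that
\begin{description}
\item[1)] $\cK$ has a dense subset consisting of data of periodic orbits;
\item[2)] $\widehat\cK$ contains a pair whose measure has support $\Lambda$.
\end{description}
Then there is a continuous map $v\mapsto\mu_v$ on $X$ such that each $\mu_v$ is ergodic, $\supp\mu_v=\Lambda$, $\chi(\mu_v)=v$, and $(\mu_v,v)\in\cK$.
\end{Prop}

\begin{proof}
Each summand of $\delta$ is upper semicontinuous and vanishes on periodic data. By 1) it is non-negative on $\cK$. So $\delta\ge0$ on $\cK$, with equality only if $\chi(\mu)=v$. Let $D$ be a bound for $|\delta|$ on $\widehat\cK$. A \emph{section} over a subset of $X$ is a continuous map $s$ with $(s(v),v)\in\cK$ for all $v$.

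\smallskip
\emph{Local sections.} Fix $v_0\in X$, a measure $\mu_0$ with $(\mu_0,v_0)\in\cK$, and $\kappa\in(0,1)$. Choose a simplex $\Delta\subset\Sigma$ with $v_0$ in its interior, and lift its vertices to $\widehat\cK$. Mixing the lifts with a small amount of the pair in 2), which moves $\Delta$ slightly, we may assume that their measures have support $\Lambda$. Affine extension gives pairs $(\nu_u,u)\in\widehat\cK$, for $u\in\Delta$, with $\supp\nu_u=\Lambda$.

Take a periodic orbit $O$ whose datum lies in $\cK$ and is very close to $(\mu_0,v_0)$. For $v\in X$ near $v_0$, the vector $u(v)$ defined by
$$
v=(1-\kappa)\chi(O)+\kappa\,u(v)
$$
belongs to $\Delta$. Put $s_0(v)=(1-\kappa)\mu_O+\kappa\,\nu_{u(v)}$. The pair $(s_0(v),v)$ is in $\widehat\cK$ by convexity, and hence in $\cK$, because $v\in C$. Thus $s_0$ is a section near $v_0$. Since $\delta$ and $V(\cdot,\nu)$ are affine,
\begin{equation}\label{e.local}
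\supp s_0(v)=\Lambda,\qquad \delta(s_0(v),v)\le D\kappa,\qquad V(s_0(v),\nu)\le\rho(\mu_O,\nu)^2+4\kappa
\end{equation}
for every $\nu\in\cM(\Lambda)$.

\smallskip
\emph{Global sections.} The fibers of $\cK$ over $X$ are convex, so local sections can be glued with a locally finite partition of unity, as in the selection theorem of \cite{Mi}. Hence the space $\cS$ of sections over $X$ is non-empty. Since $X$ is locally compact and $\sigma$-compact, $\cS$ is completely metrizable for the topology of uniform convergence on compact sets.

For a compact set $Y\subset X$, a number $\eta>0$ and a non-empty open subset $B$ of $\Lambda$, let $\cS(Y,\eta,B)$ consist of the sections such that
$$
V(s(v),s(v))+\delta(s(v),v)<\eta\quad\text{and}\quad s(v)(B)>0\qquad\text{for all }v\in Y.
$$
These inequalities define an open subset of $\cK$, so $\cS(Y,\eta,B)$ is open.

It is also dense. Given $s\in\cS$ and $\kappa$, build a local section $s_0$ at each $v_0$ from $\mu_0=s(v_0)$. Choose $O$ and the domain of $s_0$ so that $\rho(\mu_O,s(v))^2\le\kappa$ on this domain. Gluing gives $s'\in\cS$. By \eqref{e.local} and affinity, for every $v\in X$,
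$$
\supp s'(v)=\Lambda,\qquad\delta(s'(v),v)\le D\kappa,\qquad V(s'(v),s(v))\le5\kappa .
$$
By \eqref{e.variance}, for small $\kappa$ the section $s'$ is uniformly close to $s$ and belongs to $\cS(Y,\eta,B)$.

Finally, let $Y$ run through an exhaustion of $X$, let $\eta=1/n$, and let $B$ run through a countable base. By Baire's theorem some section lies in all these sets, and it has the required properties.
\end{proof}

\section{Generic homoclinic classes and their perturbations}\label{s.generic}

\subsection{Generic properties}

We take $\cG$ to be a residual set, invariant under $f\mapsto f^{-1}$, whose elements satisfy {\bf R1)}--{\bf R5)} below. Here $H$ is any non-trivial homoclinic class and $P$ is any saddle in it.

\begin{description}
\item[R1)] All periodic orbits are hyperbolic, and every homoclinic class is a chain recurrence class. Any two saddles of $H$ are linked, and they are homoclinically related if they have the same index. See \cite{BC,ABCDW}.

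\item[R2)] The indices of the saddles of $H$ form an interval of integers. For every $\ve>0$, the simple saddles of $H$ with spectrum $\ve$-close to $\chi(P)$ are dense in $H$. See \cite{ABCDW} and \cite[Section 2.4]{CCGWY}.

\item[R3)] Suppose that $P$ has index $i\ge2$, that $H$ has no dominated splitting of index $i-1$, and that there are saddles homoclinically related to $P$ with $\chi_i$ arbitrarily close to $0$. Then $H$ has a saddle of index $i-1$. This is due to \cite{BCDG}; see \cite[Proposition 3.1 and Section 2.4]{CCGWY}.

\item[R4)] For every ergodic measure $\mu$ there are periodic orbits $O_n$ converging to $\supp\mu$ in the Hausdorff topology, with $\chi(O_n)\to\chi(\mu)$. See \cite[Theorem 3.8]{ABC}.
\end{description}

The last property transfers saddles from perturbations back to $f$. Consider the following countably many open conditions on the data of periodic orbits:
\begin{description}
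\item[(a)] one orbit is simple and its datum lies in a given element of a countable base of the product of the space of probabilities on $M$ with $\RR^d$;
\item[(b)] for one orbit, a given sum $\chi_i+\dots+\chi_j$ is positive (or is negative);
\item[(c)] $d+1$ orbits have affinely independent spectra.
\end{description}

\begin{description}
\item[R5)] If $f$ is a limit of diffeomorphisms $g$ having orbits linked with $P_g$ that satisfy a given one of these conditions, then $H$ has saddles satisfying it.
\end{description}

To see that {\bf R5)} is generic, cover all saddles of all diffeomorphisms by countably many local continuations $g\mapsto P_g$. For each continuation and each condition, the set of $g$ having such orbits is open. It suffices to remove the boundaries of these sets, which are nowhere dense.

\subsection{Perturbations along periodic orbits}

We use Franks' lemma \cite{F} freely, together with two refinements. A splitting $F\oplus G$ is \emph{$N$-dominated} if $\|Df^N|_{F(x)}\|\,\|Df^{-N}|_{G(f^Nx)}\|<1/2$ at every point.

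\begin{Lm}[Bochi--Bonatti \cite{BB}; this form is in {\cite[Section 2.4]{WZ}}]\label{l.bb}
Given $f$ and $\ve>0$, there is $N$ with the following property. Let $R$ be a simple periodic orbit of sufficiently large period, with no $N$-dominated splitting of index $j$ for $a<j<b$. Let $\xi_{a+1}\le\dots\le\xi_b$ satisfy
$$
\xi_{a+1}+\dots+\xi_j\ \ge\ \chi_{a+1}(R)+\dots+\chi_j(R)\qquad(a<j\le b),
$$
with equality for $j=b$. Then there is a path of $\ve$-perturbations of $Df|_R$, starting at $Df|_R$, along which the exponents in positions outside $(a,b]$ are constant and each sum $\chi_{a+1}+\dots+\chi_j$ is non-decreasing. At its end, $\chi_j=\xi_j$ for $a<j\le b$.
\end{Lm}

\begin{Lm}[Gourmelon \cite{Go}]\label{l.go}
Given $f$ and a neighborhood $\cU$ of it, there is $\ve>0$ with the following property. Let $R\ne Q$ be homoclinically related saddles. Suppose that $Df|_R$ is joined to a cocycle $A$ by a path of $\ve$-perturbations, all of them hyperbolic. Then some $g\in\cU$ agrees with $f$ on $R$ and near $Q$, has $Dg|_R=A$, and keeps $R$ and $Q$ homoclinically related.
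\end{Lm}

The lemma in \cite{Go} preserves prescribed compact pieces of the local invariant manifolds outside a small neighborhood of $R$. The form above follows by prescribing disks around two transverse heteroclinic points.

\subsection{Creation of affine cycles}

\begin{Lm}\label{l.affine}
Let $f\in\cG$, and let $A\ne B$ be simple saddles in one homoclinic class, of indices $a\le b$. Arbitrarily close to $f$ there is $g$ with charts centered at a point of $A_g$ and at a point of $B_g$, and with points
$$
\begin{array}{lll}
x^-\in\{0\}^a\times\RR^{d-a},& y^+\in\RR^a\times\{0\}^{d-a}&\text{in the first chart,}\\
x^+\in\RR^b\times\{0\}^{d-b},& y^-\in\{0\}^b\times\RR^{d-b}&\text{in the second chart,}
\end{array}
$$
such that:
\begin{itemize}
\item the return maps at the two periodic points are diagonal linear maps $\Lambda_A$ and $\Lambda_B$, with entries of increasing modulus, near the origins, near the forward orbits of $y^+$ and $x^+$, and near the strict backward orbits of $x^-$ and $y^-$;
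\item for small $\xi$ and $\eta$, two iterates of $g$ are given by
$$x^-+\xi\mapsto x^++\Delta\xi\qquad\text{and}\qquad y^-+\eta\mapsto y^++\Delta'\eta,$$
where $\Delta$ and $\Delta'$ are diagonal.
\end{itemize}
\end{Lm}

\begin{proof}
This is the construction of \cite[Section 3.1]{ABCDW}. We recall it because we need all $d$ coordinate axes to be preserved.

By {\bf R1)}, the two saddles lie in one homoclinic class for all generic maps near $f$. The connecting lemma \cite{H2} makes $W^u(A)$ meet $W^s(B)$. Since $a\le b$, this intersection can be made transverse, and so persistent. A second application of the connecting lemma, to a nearby generic map, makes $W^u(B)$ meet $W^s(A)$. Now linearize near the two saddles, and restore the two heteroclinic orbits by local perturbations.

After a further perturbation, the derivative of the transition from $A$ to $B$ has the form $U\Delta_0U'$. Here $\Delta_0$ is diagonal, and $U$ and $U'$ are unipotent, upper and lower triangular respectively; such products are dense among matrices. Lengthen the transition by $n$ periods at each end. Its derivative becomes
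$$
(\Lambda_B^nU\Lambda_B^{-n})\;(\Lambda_B^n\Delta_0\Lambda_A^n)\;(\Lambda_A^{-n}U'\Lambda_A^n).
$$
The outer factors tend to the identity as $n\to\infty$. Perturbations in tiny balls around points of the heteroclinic orbit remove them and make the transition affine. These balls contain no other point of the cycle. The other transition is treated in the same way.
\end{proof}

\section{Generation of saddles with prescribed exponents}\label{s.generation}

Fix $f\in\cG$ and a non-trivial homoclinic class $H$. We write $L$, $\Sigma$, $C$ for $L(H)$, $\Sigma(H)$, $C(H)$, and we let $P\subset H$ be a saddle of the least index $p$. Note that $1\le p\le q\le d-1$. Define
$$
\cK=\overline{\{z(O): O\text{ is a simple saddle of }H\}}\subset\cM(H)\times\RR^d .
$$
By {\bf R2)}, the projection of $\cK$ to $\RR^d$ is $L$. Clearly $L\subset C$. Condition (a) in {\bf R5)} gives:
\begin{equation}\label{e.transfer}
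\begin{array}{c}
\text{if $g_n\to f$, and $R_n$ is a simple saddle of $g_n$ linked with $P_{g_n}$,}\\
\text{then every limit point of $z(R_n)$ belongs to $\cK$.}
\end{array}
\end{equation}

Write $w\prec v$ if $w$ is in the convex hull of the orbit $Wv$. When $v$ is non-decreasing, a classical theorem \cite{R} says that $w\prec v$ if and only if, in every block,
\begin{equation}\label{e.rado}
\begin{array}{c}
\text{$w$ and $v$ have the same sum, and the sum of any $r$ coordinates of $w$}\\
\text{is at most the sum of the last $r$ coordinates of $v$, for every $r$.}
\end{array}
\end{equation}
These conditions are linear in the pair $(w,v)$. Also, by domination there is $\gamma>0$ such that
\begin{equation}\label{e.gap}
v_j-v_i\ge\gamma\quad\text{whenever $v\in\Sigma$ and the block of $i$ precedes that of $j$.}
\end{equation}
Indeed, these inequalities hold on $L$ and define a convex $W$-invariant set.

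The two main results of this section are the following.

\begin{Prop}\label{p.convex}
The set $\cK$ is convex.
\end{Prop}

\begin{Prop}\label{p.average}
If $(\mu,v)\in\cK$, $w\prec v$ and $w\in C$, then $(\mu,w)\in\cK$.
\end{Prop}

Convexity is known separately for spectra \cite{ABCDW} and for measures \cite{ABC}. We need it for the pairs.

\subsection{Proof of Proposition~\ref{p.convex}}

Let $A\ne B$ be simple saddles of $H$, of indices $a\le b$. It suffices to show that $(1-\theta)z(A)+\theta z(B)\in\cK$ for a dense set of $\theta\in(0,1)$. The vector $(1-\theta)\chi(A)+\theta\chi(B)$ is strictly increasing. Excluding finitely many $\theta$, we may assume that it has no zero coordinate.

Take $g$ as in Lemma~\ref{l.affine}, so close to $f$ that $A_g$, $B_g$ and $P_g$ are linked. For small $\tau\in\RR^d$, a perturbation $g_\tau$ in a fixed small ball changes the second transition into $y^-+\eta\mapsto y^++\tau+\Delta'\eta$.

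For large $m$ and $n$, we look for a periodic orbit through $x^-+\xi$ and $y^-+\eta$ which makes $n$ turns around $B_g$ and $m$ turns around $A_g$. The equations are
$$
y^-+\eta=\Lambda_B^n(x^++\Delta\xi),\qquad x^-+\xi=\Lambda_A^m(y^++\tau+\Delta'\eta).
$$
They split into $d$ scalar systems.
\begin{itemize}
\item If $j\le a$, then $x_j^-=y_j^-=0$, and both return maps contract the $j$-th coordinate. With $\tau_j=0$ there is a unique solution $(\xi_j,\eta_j)$, and it tends to $0$ as $m,n\to\infty$.
\item If $j>b$, the same holds with $\tau_j=0$, by using the inverse maps.
\item If $a<j\le b$, then $y_j^\pm=0$. Put $\xi_j=0$, $\eta_j=(\Lambda_B^nx^+)_j$ and $\tau_j=(\Lambda_A^{-m}x^-)_j-\Delta'_{jj}\eta_j$. Both $\eta_j$ and $\tau_j$ tend to $0$.
\end{itemize}
The intermediate points near $A_g$ are $\Lambda_A^iy^++\Lambda_A^{i-m}x^-+o(1)$, uniformly in $0\le i\le m$, and similarly near $B_g$. So they stay in the region where the linear formulas hold. We obtain a periodic orbit $R$ of $g_\tau$, with $\tau\to0$, whose derivative at the period is the diagonal matrix $\Lambda_A^m\Delta'\Lambda_B^n\Delta$.

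Let $m,n\to\infty$ so that the proportion of time spent near $B_g$ tends to $\theta$. Then
$$z(R)\to(1-\theta)z(A_g)+\theta z(B_g).$$
In particular $R$ is a simple saddle, if $g$ was chosen close enough to $f$.

It remains to link $R$ with $P$. Replace the first $a$ coordinates of $x^-+\xi$ by zero. The new point lies in the unstable manifold of $A_g$. Its forward orbit differs from $R$ only in the first $a$ coordinates, by amounts that stay small and tend to zero. So it also lies in $W^s(R)$. The intersection is transverse, since $W^s(R)$ contains the first $a$ coordinate directions and $W^u(A_g)$ contains the others.

Likewise, replacing the last $d-b$ coordinates of $x^++\Delta\xi$ by zero gives a transverse intersection of $W^u(R)$ and $W^s(B_g)$. Both intersections persist. As $A_g$ and $B_g$ are linked with the continuation of $P$, so is $R$. Letting $g\to f$ and applying \eqref{e.transfer} finishes the proof.\hfill$\Box$

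\subsection{Proof of Proposition~\ref{p.average}}

We start with a small step that does not change the index.

\begin{Lm}\label{l.step}
Let $(\mu,u)\in\cK$ with $\supp\mu=H$. Let $u'\prec u$ be non-decreasing, differ from $u$ in at most one block, and satisfy $2\|u'-u\|_1<\min_j|u_j|$. Then $(\mu,u')\in\cK$.
\end{Lm}

\begin{proof}
Let the block be $(a,b]$. Take simple saddles $R_n\subset H$ with $z(R_n)\to(\mu,u)$. Since $\mu$ has full support, $R_n\to H$ in the Hausdorff topology, and the periods tend to infinity. Domination with a fixed constant passes to Hausdorff limits. Hence, for each $N$ and all large $n$, the orbit $R_n$ has no $N$-dominated splitting of index $j$ for $a<j<b$. For large $n$ the $R_n$ all have the same index, so by {\bf R1)} they are homoclinically related to a fixed saddle $Q$.

Write $u'=\Pi u$, where $\Pi$ is a convex combination of permutations of the block. Let $\zeta^n$ be the non-decreasing rearrangement of $\Pi\chi(R_n)$, and put
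$$
\xi^n=(1-\tfrac1n)\,\zeta^n+\tfrac1n\,\chi(R_n).
$$
Then $\xi^n$ is strictly increasing, $\xi^n\prec\chi(R_n)$, and $\xi^n\to u'$. By \eqref{e.rado} and Lemma~\ref{l.bb}, there are paths of $\ve_n$-perturbations of $Df|_{R_n}$, with $\ve_n\to0$, that end at cocycles with spectrum $\xi^n$.

The partial sums of the exponents are monotone along these paths. So each exponent moves by at most $2\|\xi^n-\chi(R_n)\|_1$, and for large $n$ none of them reaches zero. Lemma~\ref{l.go} now gives $g_n\to f$ for which $R_n$ has spectrum $\xi^n$ and is homoclinically related to $Q$. In particular $R_n$ is linked with $P_{g_n}$. Its measure has not changed, so \eqref{e.transfer} gives the result.
\end{proof}

Now let $\mu,v,w$ be as in the proposition, and put $v(\theta)=(1-\theta)v+\theta w\in C$. By \eqref{e.rado}, we have $v(\theta')\prec v(\theta)$ for $\theta\le\theta'$. Divide $[0,1]$ into finitely many closed intervals on which no coordinate of $v(\theta)$ changes sign. On each such interval $[\theta_0,\theta_1]$ there is $i\in[p,q]$ with
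$$v_i(\theta)\le0\le v_{i+1}(\theta)\qquad\text{for all }\theta\in[\theta_0,\theta_1].$$
It suffices to prove that $(\mu,v(\theta_0))\in\cK$ implies $(\mu,v(\theta_1))\in\cK$.

By {\bf R2)} there are simple saddles $O_1,O_2,\dots$ of index $i$ whose union is dense in $H$. By Proposition~\ref{p.convex}, the pair $(\nu,e)=\sum_n2^{-n}z(O_n)$ belongs to $\cK$. It satisfies $\supp\nu=H$ and $e_i<0<e_{i+1}$. For $\kappa\in(0,1)$ put
$$
\mu'=(1-\kappa)\mu+\kappa\nu,\qquad u(\theta)=(1-\kappa)v(\theta)+\kappa e .
$$
Then $(\mu',u(\theta_0))\in\cK$ and $\supp\mu'=H$. On $[\theta_0,\theta_1]$ the vectors $u(\theta)$ are non-decreasing, their coordinates are bounded away from zero, and $u(\theta')\prec u(\theta)$ for $\theta\le\theta'$.

Subdivide the interval finely, and pass from each point of the subdivision to the next one block at a time. Lemma~\ref{l.step} applies at every step and gives $(\mu',u(\theta_1))\in\cK$. Now let $\kappa\to0$.\hfill$\Box$

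\subsection{The shape of the set of periodic spectra}

We need three more facts about the compact convex set $L$.

\begin{Lm}\label{l.interior}
The interior of $L$ is dense in $L$.
\end{Lm}

\begin{proof}
Take $d+1$ distinct simple saddles of $H$. By Franks' lemma, an arbitrarily small perturbation makes their spectra affinely independent, and they remain linked with $P$. By condition (c) in {\bf R5)}, the convex set $L$ contains a $d$-dimensional simplex.
\end{proof}

\begin{Lm}\label{l.extreme}
If some $v\in L$ has $v_p=0$, then $p$ is the first position of its block. If some $v\in L$ has $v_{q+1}=0$, then $q+1$ is the last position of its block.
\end{Lm}

\begin{proof}
Suppose $v_p=0$. For small $\kappa>0$, the vector $(1-\kappa)v+\kappa\chi(P)\in L$ has a small negative $p$-th coordinate and a positive $(p+1)$-th one. So $H$ has saddles of index $p$ with $\chi_p$ arbitrarily close to zero. By {\bf R1)} they are homoclinically related to $P$. If $p$ were not the first position of its block, {\bf R3)} would give a saddle of index $p-1$ in $H$, which is impossible. For the second assertion use $f^{-1}$.
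\end{proof}

For a block $(a,b]$ and $1\le t\le b-a$, consider the linear forms
\begin{equation}\label{e.forms}
T^+(v)=v_{b-t+1}+\dots+v_b,\qquad T^-(v)=v_{a+1}+\dots+v_{a+t}.
\end{equation}
For the corresponding bundle, condition {\bf (V)} says that $\min_LT^-<0<\max_LT^+$.

\begin{Lm}\label{l.strict}
If $b-a\ge2$, then $\max_LT^+\ne0$ and $\min_LT^-\ne0$.
\end{Lm}

\begin{proof}
By symmetry we treat only $T^+$. Suppose that its maximum is $0$ and is attained at $v$. Then $v_b\ge0$.

We claim that $p<b$. Otherwise $0\le v_b\le v_p\le0$, so $p=b$ by \eqref{e.gap}. This contradicts Lemma~\ref{l.extreme}.

Thus $\chi_b(P)>0$. Approximating the vectors $(1-\kappa)v+\kappa\chi(P)$, we find saddles $R_n\subset H$ with $\chi_b(R_n)>0$ and $T^+(\chi(R_n))\to0$. Passing to a subsequence, we may assume that they are homoclinically related to a fixed saddle $Q$ different from all of them.

Fix a small $\ve>0$. For $0\le\theta\le\ve$, compose $Df$ at each point of $R_n$ with the linear map that is the identity on the stable space and multiplies its orthogonal complement by $e^\theta$. This leaves the negative exponents unchanged and adds $\theta$ to the positive ones. So the path consists of hyperbolic cocycles, and for large $n$ its endpoint has $T^+>0$. Since $\ve$ is arbitrary, Lemma~\ref{l.go} and condition (b) in {\bf R5)} give a saddle of $H$ with $T^+>0$. This is a contradiction.
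\end{proof}

\section{Final constructions}\label{s.final}

\subsection{Proof of Theorem~\ref{t.spectrum}}

Keep the notation of Section~\ref{s.generation}, and let
$$
\widehat\cK=\{(\mu,w): w\prec v\text{ for some }(\mu,v)\in\cK\}.
$$
By Proposition~\ref{p.convex} and \eqref{e.rado}, this set is compact and convex. Its projection to $\RR^d$ is convex and $W$-invariant, contains $L$, and is contained in $\Sigma$. So the projection equals $\Sigma$. Proposition~\ref{p.average} says that
$$
\cK=\{(\mu,w)\in\widehat\cK: w\in C\}.
$$
Projecting this identity gives $L=\Sigma\cap C$. The set $X$ contains $\inte L$, so it is dense in $L$ by Lemma~\ref{l.interior}.

Hypothesis 1) of Proposition~\ref{p.criterion} holds by the definition of $\cK$. The pair $(\nu,e)$ from the proof of Proposition~\ref{p.average} satisfies hypothesis 2). That proposition provides the family $(\mu_v)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{t.main} and of its corollaries}

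Let $(a,b]$ be the block of $E$, let $T^\pm$ be as in \eqref{e.forms}, and assume {\bf (V)}. By Theorem~\ref{t.spectrum}, it is enough to find $w\in\inte\Sigma\cap C$ with exactly $t$ zero coordinates, all of them in $(a,b]$.

By Lemma~\ref{l.interior} there are $u^\pm\in\inte L$ with $T^-(u^-)<0<T^+(u^+)$. The segment between them contains a point $u\in\inte L$ with
$$T^-(u)\le0\le T^+(u).$$
Indeed, take $u=u^-$ if $T^+(u^-)\ge0$, and a zero of $T^+$ otherwise.

Fix a set $J$ of $t$ positions in the block. Permute the $t$ largest coordinates of $u$ in the block into $J$, and replace each of them by their average. This gives a vector $\prec u$ that equals $T^+(u)/t$ on $J$. The $t$ smallest coordinates give, in the same way, a vector $\prec u$ that equals $T^-(u)/t$ on $J$. Some convex combination $w$ of these two vectors vanishes on $J$. It lies in $\inte\Sigma$, because $\inte\Sigma$ is convex, is $W$-invariant, and contains $u$.

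Change the coordinates outside $J$ slightly so that none of them is zero, and then reorder each block. By \eqref{e.gap}, the resulting vector $w\in\inte\Sigma$ is non-decreasing. It has exactly $t$ zeros, all in $(a,b]$.

It remains to check that $w_p\le0\le w_{q+1}$. Suppose that $w_p>0$. Since $w$ has a zero in the block, $p>a+1$. Since some saddle has a positive exponent along $E$, also $p<b$. Thus $p$ belongs to the block and is not its first position.

On the other hand, $u_p\le0<w_p$, while $u_{q+1}\ge0$ and $w_{q+1}\ge w_p>0$. So the segment from $u$ to $w$ contains a point $v\in\Sigma\cap C=L$ with $v_p=0$. This contradicts Lemma~\ref{l.extreme}. The inequality $w_{q+1}\ge0$ is proved symmetrically. The measure $\mu_w$ therefore has all the stated properties.

For the converse, a limit of the spectra of the given saddles is a vector $v\in L$ with $t$ zeros in the block. Then $T^-(v)\le0\le T^+(v)$, and Lemma~\ref{l.strict} gives $\min_LT^-<0<\max_LT^+$.\hfill$\Box$

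\begin{proof}[Proof of the Addendum]
The sum of the exponents over $J$ is positive for a saddle of index $s$ and negative for one of index $s+r$. Hence it vanishes at some $u\in\inte L$. The coordinates of $u$ are strictly increasing. Replacing those in $J$ by their average gives a non-decreasing vector $w\in\inte\Sigma$ that vanishes exactly on $J$. Since $p\le s$ and $q\ge s+r$, we have $w\in C$. Take the measure $\mu_w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.wz}]
The mean of the exponents of a saddle along $E_l$ increases with $l$. So for $i\le l\le j$ the two given saddles verify {\bf (V)} with $E=E_l$ and $t=\dim E_l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.isolated}]
By domination, the zero exponents of an ergodic measure all lie along one bundle $E_l$. If there are at least $t$ of them, then $\wedge^t(Df|_{E_l})$ has a zero exponent, so it is neither uniformly contracting nor uniformly expanding.

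Conversely, suppose that this cocycle is neither. A continuous linear cocycle over a compact set is uniformly contracting if its top exponent is negative for every ergodic measure \cite{Sc}. Hence some ergodic measure $\mu$ on $H$ has $T^+(\chi(\mu))\ge0$. By {\bf R4)} and isolation, $\chi(\mu)\in L$. Lemma~\ref{l.strict} then gives $\max_LT^+>0$. Similarly $\min_LT^-<0$, and Theorem~\ref{t.main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t.dichotomy}}

We first build a model on a disk.

\begin{Lm}\label{l.model}
For $m\ge3$ there is a diffeomorphism $\phi$ of the open unit disk of $\RR^m$, joined to the identity by a compactly supported isotopy, with hyperbolic fixed points $A_0,\dots,A_{m-1}$ of index $1$ and $B$ of index $2$ such that:
\begin{itemize}
\item all the $A_j$ are homoclinically related, and $A_0$ and $B$ form a heterodimensional cycle, that is, the unstable manifold of each meets the stable manifold of the other;
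\item $0<\det D\phi(A_0)<1<\det D\phi(A_1)$;
\item the first two multipliers of $B$ are a non-real conjugate pair, and so are the $j$-th and $(j+1)$-th multipliers of $A_j$ for $2\le j\le m-1$.
\end{itemize}
\end{Lm}

\begin{proof}
On small, well separated round disks centered at these points, define $\phi$ to be an orientation preserving normal linear map with suitable multipliers.

For each required connection, from the center of a disk $D$ to the center of a disk $D'$, choose two points. The first lies on the unstable subspace, in $\inte\phi(D)\setminus D$. The second lies on the stable subspace, in $\inte D'\setminus\phi(D')$. Use different points for different connections. Near the first point, define $\phi$ to be a generic orientation preserving affine map sending it to the second.

We have now prescribed orientation preserving embeddings of finitely many disjoint closed disks, with disjoint images. The disk theorem \cite{Pa} extends them to the required diffeomorphism.
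\end{proof}

Let $\cU$ be a non-empty open set disjoint from $\cH_t$. It suffices to find a non-empty open set $\cV\subset\cU$ such that every $g\in\cV\cap\cG$ has a homoclinic class satisfying {\bf (V)}. Indeed, the union of $\cH_t$ with all these sets $\cV$ is then open and dense, and Theorem~\ref{t.main} applies on its intersection with $\cG\setminus\cH_t$.

\smallskip
\emph{A neutral periodic orbit.} By the ergodic closing lemma with exponents \cite[Proposition 6.1]{ABC}, any $f\in\cU$ is a limit of diffeomorphisms having a periodic orbit with $t$ exponents arbitrarily close to zero. Along such an orbit, consider the invariant flag formed by the generalized eigenspaces, ordered by modulus. If a quotient of this flag has one of these small exponents $\chi$, multiply the derivative by $e^{-\chi}$ on the orthogonal complement representing that quotient. This is a small perturbation. By Franks' lemma, we get $g\in\cU$ with a periodic point having exactly $m\ge t$ multipliers of modulus one.

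Among real matrices whose eigenvalues all have modulus one, those of finite order are dense. To see this, perturb each companion block of the rational canonical form so that its eigenvalues are distinct roots of unity. So we may assume that, in a chart, the return map is linear and is the product of a finite order map of $\RR^m$ with a hyperbolic map of $\RR^{d-m}$. Pass to a nearby point of $\RR^m$ on whose orbit the finite cyclic group acts freely. In coordinates centered at this periodic point, the first return map is $\mathrm{Id}\times\Lambda$, with $\Lambda$ hyperbolic.

\smallskip
\emph{Inserting the model.} Here we follow \cite{BD}. For large $n$, perturb the return map into $\Theta\times\Lambda$ near the origin, where $\Theta$ is a rotation of angle $2\pi/n$ in a plane of $\RR^m$. Choose a small disk $D\subset\RR^m$ with $n$ disjoint images under $\Theta$, and rescale $\phi$ to $D$. Subdividing the isotopy, write $\phi=\phi_n\circ\dots\circ\phi_1$, where each $\phi_i$ is $O(1/n)$-close to the identity in the $C^1$ topology. Rescaling does not affect this bound.

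On $\Theta^iD$, compose the return map with $\Theta^i\phi_i\Theta^{-i}$, and cut off in the direction of $\RR^{d-m}$ at a distance equal to the radius of $D$. These perturbations have disjoint supports and size $O(1/n)$, so for large $n$ we remain in $\cU$. The first return map near $D\times\{0\}$ is now $\phi\times\Lambda^n$.

The points $A_j$ and $B$ thus give saddles in $M$ with the connections listed in Lemma~\ref{l.model}. For large $n$, the exponents coming from $\phi$ occupy the same positions $s+1,\dots,s+m$ at all these saddles, where $s$ is the stable dimension of $\Lambda$.

\smallskip
\emph{Conclusion.} The cycle of $A_0$ and $B$ has co-index one, and the homoclinic class of $A_0$ is non-trivial. Such a cycle can be stabilized \cite{BDK}: an arbitrarily small perturbation creates a robust cycle between transitive hyperbolic sets containing the continuations of the two saddles. Hence there is a non-empty open set $\cV\subset\cU$ on which $A_0,\dots,A_{m-1},B$ are all linked and keep the properties of their multipliers.

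For $g\in\cV\cap\cG$, these saddles lie in one homoclinic class. Their non-real multipliers rule out dominated splittings of indices $s+1,\dots,s+m-1$. So the positions $s+1,\dots,s+m$ correspond to a single bundle $E$. The sum of the exponents in these positions is positive for $A_1$ and negative for $A_0$. As $t\le m$, the saddle $A_1$ expands a $t$-volume in $E$ and the saddle $A_0$ contracts one. This is condition {\bf (V)}.\hfill$\Box$

\end{document}
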